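\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{eqcond}{\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}}{\end{enumerate}}

\newcommand{\Rw}{\Rightarrow}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\upc}{{\uparrow}}
\newcommand{\downc}{{\downarrow}}
\DeclareMathOperator{\FP}{FP}

\begin{document}

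\title{Complete Semilattices via Idempotent Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22A26, 06B30, 06B35, 22A15, 54A20, 54D30, 54D80}
\keywords{Semitopological semilattice, complete semilattice, closed order, idempotent ultrafilter, closed graph theorem}

\begin{abstract}
A semilattice with a topology is called complete if every non-empty chain has an infimum and a supremum, both lying in the closure of the chain. Banakh and Bardyla asked whether a complete subsemilattice of a Hausdorff semitopological semilattice must be closed, and whether a complete Hausdorff semitopological semilattice must have a closed order. Positive answers were known under additional hypotheses, such as joint continuity, sequentiality or functional Hausdorffness. We answer both questions affirmatively, with no additional hypothesis. The main step is a criterion, valid in every semitopological semigroup, for the convergence of all idempotent ultrafilters. It also yields a Kuratowski--Mr\'owka theorem and a closed graph theorem for complete semilattices.
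\end{abstract}

\maketitle

\section*{Introduction}

A compact space is closed in every Hausdorff space which contains it. In the presence of an algebraic structure, much less than compactness may have the same effect. For semilattices, a classical instance is due to J.W.\ Stepp \cite{Ste75}: a subsemilattice of a Hausdorff topological semilattice is closed as soon as all its chains are finite. T.\ Banakh and S.\ Bardyla \cite{BB19a,BB19b} showed that finiteness can be relaxed to \emph{completeness}, meaning that every non-empty chain $C$ has an infimum and a supremum with
\begin{align*}
\inf C\in\overline{C} &&\text{and}&& \sup C\in\overline{C}.
\end{align*}
Compact Hausdorff topological semilattices are complete, but so are many non-compact ones, for instance the Lebesgue measure algebra with its usual metric.

In these theorems the meet operation of the ambient semilattice is jointly continuous. If it is only separately continuous, one speaks of a \emph{semitopological} semilattice, and then even the most basic link between order and topology can break down: there is a metrizable semitopological semilattice whose order is not closed \cite{BBR20}. This leads to the following two questions of Banakh and Bardyla (see \cite{BB19c,BBR19} and the survey \cite{BB21}).
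\begin{enumerate}
\item[(A)] Let $h:X\to Y$ be a continuous homomorphism from a complete topologized semilattice to a Hausdorff semitopological semilattice. Is $h(X)$ closed in $Y$? In particular, is every complete subsemilattice of $Y$ closed?
\item[(B)] Let $X$ be a complete Hausdorff semitopological semilattice. Is the order of $X$ closed in $X\times X$?
\end{enumerate}
Several papers give partial answers. The answer to (A) is positive if $Y$ is sequential \cite{BB20}. Banakh, Bardyla and Ravsky \cite{BBR19} answered both questions for functionally Hausdorff semilattices, and more generally under a separation axiom which they denote by $\vec{T}_{2\delta}$. Banakh, Bardyla and Gutik \cite{BBG21} did so for semilattices with countable Lawson number. To the best of our knowledge, the general Hausdorff case has remained open.

In this paper we prove that the answer to both questions is positive (Theorem~\ref{AnswerA} and Corollary~\ref{AnswerB}). The proof rests on a description of completeness in terms of convergence. While a space is compact if and only if all ultrafilters converge, we show that a Hausdorff semitopological semilattice is complete if and only if all \emph{idempotent} ultrafilters converge (Theorem~\ref{CharCompl}). These ultrafilters are enough to detect closedness, since every point in the closure of a subsemilattice is the limit of an idempotent ultrafilter on it.

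The step from chains to ultrafilters (Theorem~\ref{CharIP}) needs neither an order nor a separation axiom, and we carry it out for arbitrary semitopological semigroups. It is an induction on the number of members of an idempotent filter. Transfinite induction and lower limits already appear in the work cited above, notably in \cite{BB19b,BBR19}, and our way of choosing the terms of a sequence comes from the Galvin--Glazer proof of Hindman's theorem (see \cite{HS12}). The obstacle is that a point obtained at a limit stage lies only in the closure of the set $A$ we aim at, whereas idempotency gives information only about the points of $A$ itself. We overcome it by recording, for each such point, a \emph{small} subset of $A$ whose closure contains the point. By separate continuity, one condition on the point can then be traded for a small number of conditions on points of $A$, and the induction hypothesis takes care of those.

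Finally, we draw some further consequences. Completeness turns out to be the notion of compactness which the Kuratowski--Mr\'owka theorem suggests for semitopological semilattices (Theorem~\ref{CharCompl}). A homomorphism between complete Hausdorff semitopological semilattices has a closed graph precisely if it preserves infima and suprema of non-empty chains (Theorem~\ref{ClosedGraph}). In particular the meet operation has a closed graph, which in the compact case is J.D.\ Lawson's joint continuity theorem for semilattices.

\section{The Setting}

\subsection{Topologized semigroups}
A \emph{topologized semigroup} is a semigroup $X$ equipped with an arbitrary topology. It is \emph{semitopological} if the translations $x\mapsto ax$ and $x\mapsto xa$ are continuous for every $a\in X$, and \emph{topological} if the multiplication $X\times X\to X$ is continuous. Subsemigroups and products of semitopological semigroups are semitopological. No separation axiom is assumed unless it is stated, and we work in ZFC.

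A \emph{semilattice} is a commutative semigroup in which every element is idempotent. It is ordered by
\[
x\le y\;:\iff\; xy=x,
\]
and $xy$ is then the infimum of $x$ and $y$. In a Hausdorff semitopological semilattice the sets
\begin{align*}
\upc a=\{x\mid ax=a\} &&\text{and}&& \downc a=\{x\mid ax=x\}
\end{align*}
are closed, because each of them is the equaliser of two continuous maps.

\subsection{Completeness}
A partially ordered set with a topology is called \emph{complete} if every non-empty chain $C$ has an infimum and a supremum, and both belong to $\overline{C}$. A subsemilattice of a topologized semilattice is complete if it is so for its own order and the subspace topology. Directed and down-directed sets are non-empty by convention. The following lemma is well known (see \cite{BB21}); we include the short proof.

\begin{lemma}\label{Directed}
Let $X$ be a complete topologized partially ordered set.
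\begin{enumerate}
\item Every directed $D\subseteq X$ has a supremum, and $\sup D\in\overline{D}$.
\item Every increasing net in $X$ converges to its supremum.
\end{enumerate}
The dual statements hold for down-directed sets and decreasing nets.
\end{lemma}
\begin{proof}
(1)\hspace{1ex} We use induction on $|D|$. A finite directed set has a largest element. By Iwamura's lemma \cite[Theorem 1]{Mar76}, an infinite directed set $D$ is the union of a chain of directed subsets $D_i$ with $|D_i|<|D|$. The points $\sup D_i$ form a chain in $\overline{D}$. Its supremum belongs to $\overline{D}$ and is the supremum of $D$.

(2)\hspace{1ex} Let $s$ be the supremum of an increasing net $(x_i)_{i\in I}$, and let $U$ be an open neighbourhood of $s$. If $J=\{i\mid x_i\notin U\}$ were cofinal in $I$, then $\{x_i\mid i\in J\}$ would be a directed set with supremum $s$ whose closure misses $s$, contradicting (1).
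\end{proof}

Applying (2) and its dual in each coordinate, we see that the product of two complete topologized semilattices is complete.

\subsection{Idempotent filters}
All filters are proper. Let $\frf$ be a filter on a semigroup $X$. For $a\in X$ and $A\subseteq X$ we put
\begin{align*}
a^{-1}A=\{x\in X\mid ax\in A\} &&\text{and}&& A^\star=\{a\in A\mid a^{-1}A\in\frf\}.
\end{align*}
The filter $\frf$ is \emph{idempotent} if $A^\star\in\frf$ for every $A\in\frf$. Since $A\mapsto A^\star$ is monotone, it is enough to check this on a base of $\frf$. We call a set $A\in\frf$ \emph{stable} if $A^\star=A$.

Recall that the ultrafilters on $X$ form a compact Hausdorff right topological semigroup $\beta X$, where
\[
A\in\fru\frv\iff\{a\in X\mid a^{-1}A\in\frv\}\in\fru.
\]
Thus an ultrafilter $\fru$ is idempotent in the sense above if and only if $\fru\fru=\fru$. By the Ellis--Numakura lemma, every non-empty closed subsemigroup of $\beta X$ contains an idempotent \cite[Theorem 2.5]{HS12}. We need three standard facts (see \cite{Pap90} and \cite[Chapter 4]{HS12}).

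\begin{lemma}\label{IdemFilt}
Let $\frf$ be an idempotent filter on a semigroup $X$.
\begin{enumerate}
\item Every member of $\frf$ contains a stable member of $\frf$.
\item $\frf$ is contained in an idempotent ultrafilter.
\item The image of $\frf$ under a homomorphism $h:X\to Y$ is idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)\hspace{1ex} Let $A\in\frf$, $a\in A^\star$ and $B=a^{-1}A\in\frf$. For $b\in B^\star$ we have $ab\in A$ and $(ab)^{-1}A=b^{-1}B\in\frf$. Hence $B^\star\subseteq a^{-1}(A^\star)$, which shows that $A^\star$ is stable.

(2)\hspace{1ex} If $\fru$ and $\frv$ contain $\frf$ and $A\in\frf$, then $\{a\mid a^{-1}A\in\frv\}\supseteq A^\star\in\fru$, so that $A\in\fru\frv$. Therefore the ultrafilters containing $\frf$ form a non-empty closed subsemigroup of $\beta X$.

(3)\hspace{1ex} Let $A\subseteq Y$ with $B=h^{-1}(A)\in\frf$. For every $b\in B^\star$ we have $h(b)\in A$ and $h^{-1}(h(b)^{-1}A)=b^{-1}B\in\frf$.
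\end{proof}

\begin{examples}\label{ExFilt}
\begin{enumerate}
\item\label{ExFP} Let $\kappa$ be an infinite cardinal and $(x_\alpha)_{\alpha<\kappa}$ a sequence in a semigroup $X$. For a non-empty finite set $F=\{\alpha_1<\dots<\alpha_n\}\subseteq\kappa$ we write $x_F=x_{\alpha_1}\cdots x_{\alpha_n}$, and for $\beta<\kappa$ we put
\[
\FP_\beta=\{x_F\mid F\subseteq\kappa\text{ finite and non-empty, }\beta\le\min F\}.
\]
These sets decrease with $\beta$. They generate an idempotent filter, because $x_F\FP_{\max F+1}\subseteq\FP_\beta$ whenever $\beta\le\min F$.

\item\label{ExNbh} Let $h:X\to S$ be a homomorphism into a semitopological semigroup, and let $e\in\overline{h(X)}$ be idempotent. Then the sets $h^{-1}(V)$, with $V$ an open neighbourhood of $e$, generate an idempotent filter on $X$. Indeed, $W=\{v\in V\mid ve\in V\}$ is an open neighbourhood of $e$. For $a\in h^{-1}(W)$, so is $V'=\{s\in S\mid h(a)s\in V\}$, and $h^{-1}(V')=a^{-1}h^{-1}(V)$. Hence $h^{-1}(W)\subseteq h^{-1}(V)^\star$.

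\item\label{ExChain} A filter $\frf$ on a semilattice is idempotent if some chain $C$ belongs to $\frf$. Indeed, for $A\in\frf$ the set $A\cap C$ is a subsemilattice, and hence stable.
\end{enumerate}
\end{examples}

\section{Completeness and Convergence}

\subsection{IP-compact semigroups}
The following notion is a transfinite relative of the IP-convergence of Furstenberg and Weiss \cite{FW78}.

\begin{definition}
A topologized semigroup $X$ is \emph{IP-compact} if
\[
\bigcap_{\beta<\kappa}\overline{\FP_\beta}\neq\varnothing
\]
for every infinite cardinal $\kappa$ and every sequence $(x_\alpha)_{\alpha<\kappa}$ in $X$.
\end{definition}

\begin{proposition}\label{ComplIP}
\begin{enumerate}
\item Every complete topologized semilattice is IP-compact.
\item If $X$ is IP-compact and $h:X\to Y$ is a continuous homomorphism of topologized semigroups, then $h(X)$ is IP-compact.
\end{enumerate}
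\end{proposition}
\begin{proof}
(1)\hspace{1ex} In a semilattice, $\FP_\beta$ is down-directed. By Lemma~\ref{Directed}, $c_\beta=\inf\FP_\beta$ exists and belongs to $\overline{\FP_\beta}$. The points $c_\beta$ increase with $\beta$; let $x$ be their supremum. For each $\beta$, the point $x$ is also the supremum of the chain $\{c_\gamma\mid\beta\le\gamma<\kappa\}\subseteq\overline{\FP_\beta}$, and therefore $x\in\overline{\FP_\beta}$.

(2)\hspace{1ex} Given a sequence in $h(X)$, lift it to $X$ and choose $x\in\bigcap_\beta\overline{\FP_\beta}$ for the lifted sequence. Then $h(x)\in\overline{h(\FP_\beta)}$ for all $\beta$.
\end{proof}

\subsection{From sequences to filters}
IP-compactness says that the filters of Example~\ref{ExFilt}(\ref{ExFP}) have adherent points. Our aim is to extend this to all idempotent filters. In the next two results, $X$ is a semitopological semigroup and $\frf$ is an idempotent filter on $X$.

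Let $\alpha$ be an ordinal. We call a set \emph{$\alpha$-small} if it is finite or has cardinality at most $|\alpha|$. In particular, for $\alpha<\omega$ the $\alpha$-small sets are just the finite sets. The union of an $\alpha$-small family of $\alpha$-small sets is $\alpha$-small. For $A\subseteq X$ we define
\[
[A]_\alpha=\bigcup\{\overline{B}\mid B\subseteq A\text{ is $\alpha$-small}\}.
\]
Then $A\subseteq[A]_\alpha\subseteq\overline{A}$, and $[A]_\alpha$ increases with both $A$ and $\alpha$. Moreover,
\begin{equation}\label{SmallClosed}
\overline{E}\subseteq[A]_\alpha\quad\text{for every $\alpha$-small $E\subseteq[A]_\alpha$.}
\end{equation}
To see this, choose for each $x\in E$ an $\alpha$-small $B_x\subseteq A$ with $x\in\overline{B_x}$. The set $B=\bigcup_{x\in E}B_x$ is $\alpha$-small, and $\overline{E}\subseteq\overline{B}$.

\begin{lemma}\label{Trade}
Let $A\in\frf$ be stable and $c\in[A]_\alpha$. Then there is an $\alpha$-small family $\calB_\alpha(A,c)\subseteq\frf$ such that
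\[
cz\in[A]_\alpha\quad\text{for every}\quad z\in\bigcap\{[A']_\alpha\mid A'\in\calB_\alpha(A,c)\}.
\]
\end{lemma}
\begin{proof}
Choose an $\alpha$-small $B\subseteq A$ with $c\in\overline{B}$, and put
\[
\calB_\alpha(A,c)=\{b^{-1}A\mid b\in B\}.
\]
This family is contained in $\frf$ since $A$ is stable. Let $z$ be as in the statement. For each $b\in B$ there is an $\alpha$-small $C\subseteq b^{-1}A$ with $z\in\overline{C}$. Left translation by $b$ is continuous and $bC\subseteq A$, so that $bz\in\overline{bC}\subseteq[A]_\alpha$. Thus $Bz$ is an $\alpha$-small subset of $[A]_\alpha$. Right translation by $z$ is continuous too, and \eqref{SmallClosed} gives $cz\in\overline{Bz}\subseteq[A]_\alpha$.
\end{proof}

\begin{proposition}\label{Induction}
Assume that $X$ is IP-compact. Then, for every ordinal $\kappa$ and every non-empty $\kappa$-small family $\calA\subseteq\frf$,
\[
\bigcap_{A\in\calA}[A]_\kappa\neq\varnothing.
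\]
\end{proposition}
\begin{proof}
We use induction on $\kappa$. If $\kappa$ is finite, then $\calA$ is finite and already $\bigcap\calA$ is non-empty. The statement depends only on $|\kappa|$, so we may now assume that $\kappa$ is an infinite cardinal and that the statement holds for all ordinals $\alpha<\kappa$. By Lemma~\ref{IdemFilt}(1) we may also assume that the members of $\calA$ are stable. Write $\calA=\{A_\beta\mid\beta<\kappa\}$, with repetitions if necessary.

We construct by recursion a sequence $(x_\alpha)_{\alpha<\kappa}$ in $X$ such that
\begin{equation}\label{Invariant}
x_F\in[A_\beta]_{\max F}\quad\text{for all non-empty finite $F\subseteq\kappa$ and all $\beta\le\min F$.}
\end{equation}
Let $\alpha<\kappa$, and suppose that the $x_\gamma$ with $\gamma<\alpha$ have been chosen so that \eqref{Invariant} holds whenever $\max F<\alpha$. Let $P$ be the set of all pairs $(\beta,F)$ where $F\subseteq\alpha$ is finite and non-empty and $\beta\le\min F$. The set $P$ is $\alpha$-small, and $x_F\in[A_\beta]_\alpha$ for all $(\beta,F)\in P$. Hence, with the notation of Lemma~\ref{Trade},
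\[
\calB=\{A_\beta\mid\beta\le\alpha\}\;\cup\bigcup_{(\beta,F)\in P}\calB_\alpha(A_\beta,x_F)
\]
is a non-empty $\alpha$-small subfamily of $\frf$. The induction hypothesis for $\alpha$ allows us to choose
\[
x_\alpha\in\bigcap_{A\in\calB}[A]_\alpha.
\]
Then $x_\alpha\in[A_\beta]_\alpha$ for all $\beta\le\alpha$, and Lemma~\ref{Trade} gives
\[
x_{F\cup\{\alpha\}}=x_Fx_\alpha\in[A_\beta]_\alpha
\]
for all $(\beta,F)\in P$. This is \eqref{Invariant} for the finite sets with largest element $\alpha$, and the recursion is complete.

Since $X$ is IP-compact, there is a point $x\in\bigcap_{\beta<\kappa}\overline{\FP_\beta}$. For each $\beta<\kappa$, the set $\FP_\beta$ is $\kappa$-small, and by \eqref{Invariant} it is contained in $[A_\beta]_\kappa$. From \eqref{SmallClosed} we conclude that $x\in[A_\beta]_\kappa$.
\end{proof}

\begin{theorem}\label{CharIP}
For a semitopological semigroup $X$, the following conditions are equivalent.
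\begin{eqcond}
\item $X$ is IP-compact.
\item Every idempotent filter on $X$ has an adherent point.
\item Every idempotent ultrafilter on $X$ converges.
\end{eqcond}
\end{theorem}
\begin{proof}
(i)$\Rw$(ii)\hspace{1ex} Let $\frf$ be an idempotent filter. Proposition~\ref{Induction}, with $\calA=\frf$ and $\kappa=|\frf|$, provides a point which belongs to $[A]_\kappa\subseteq\overline{A}$ for every $A\in\frf$.

(ii)$\Rw$(iii)\hspace{1ex} An ultrafilter converges to each of its adherent points.

(iii)$\Rw$(i)\hspace{1ex} By Example~\ref{ExFilt}(\ref{ExFP}) and Lemma~\ref{IdemFilt}(2), the sets $\FP_\beta$ of a given sequence all belong to one idempotent ultrafilter. Any limit of it lies in $\bigcap_\beta\overline{\FP_\beta}$.
\end{proof}

\subsection{Closed images}

\begin{theorem}\label{Idempotents}
Let $h:X\to S$ be a continuous homomorphism from an IP-compact topologized semigroup to a Hausdorff semitopological semigroup. Then every idempotent in $\overline{h(X)}$ belongs to $h(X)$.
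\end{theorem}
\begin{proof}
The subsemigroup $Z=h(X)$ of $S$ is semitopological, and it is IP-compact by Proposition~\ref{ComplIP}(2). Let $e\in\overline{Z}$ be idempotent. By Example~\ref{ExFilt}(\ref{ExNbh}), applied to the inclusion $Z\to S$, the traces on $Z$ of the neighbourhoods of $e$ form an idempotent filter. By Theorem~\ref{CharIP}, this filter has an adherent point $z\in Z$. Thus every neighbourhood of $z$ in $S$ meets every neighbourhood of $e$. Since $S$ is Hausdorff, $e=z$.
\end{proof}

A complete topologized semilattice is IP-compact by Proposition~\ref{ComplIP}(1), and all elements of a semilattice are idempotent. Hence we obtain the answer to question (A).

\begin{theorem}\label{AnswerA}
Let $h:X\to Y$ be a continuous homomorphism from a complete topologized semilattice to a Hausdorff semitopological semilattice. Then $h(X)$ is closed in $Y$. In particular, every complete subsemilattice of $Y$ is closed.
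\end{theorem}

\begin{examples}
\begin{enumerate}
\item The Hausdorff axiom cannot be weakened to T$_1$. Consider the chain $Y=\omega+2$ in which the finite ordinals are isolated and the basic neighbourhoods of $p\in\{\omega,\omega+1\}$ are the sets $\{p\}\cup[n,\omega)$, for $n<\omega$. With the operation $\min$, this is a T$_1$ semitopological semilattice. Its subsemilattice $[0,\omega]$ is complete but not closed.
\item In Theorem~\ref{Idempotents} the image need not be closed, even if $X$ is a complete semilattice. The closed unit ball of $L^\infty[0,1]$, with pointwise multiplication and the weak$^*$ topology, is a Hausdorff semitopological semigroup. The characteristic functions form a complete semilattice in it, whose closure contains the constant function $1/2$.
\end{enumerate}
\end{examples}

\subsection{Completeness as compactness}
The Kuratowski--Mr\'owka theorem states that a space $X$ is compact if and only if all projections $X\times Y\to Y$ are closed maps. This property serves as a definition of compactness in other categories \cite{Man74,CGT96}, and condition (v) below is its version for semilattices. The equivalence of (i) and (iv) is known, as is the analogue of (vi) for topological semilattices \cite{BB19a}.

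\begin{theorem}\label{CharCompl}
For a Hausdorff semitopological semilattice $X$, the following conditions are equivalent.
\begin{eqcond}
\item $X$ is complete.
\item $X$ is IP-compact.
\item Every idempotent ultrafilter on $X$ converges.
\item Every closed chain in $X$ is compact.
\item For every semitopological semilattice $Y$, the projection $X\times Y\to Y$ sends closed subsemilattices to closed subsemilattices.
\item Every continuous homomorphism from a closed subsemilattice of $X$ to a Hausdorff semitopological semilattice has a closed image.
\end{eqcond}
\end{theorem}
\begin{proof}
We begin with an observation. Let $C$ be a non-empty chain in $X$. For $c\in C$, the closed set $\upc c\cup\downc c$ contains $\overline{C}$. Hence, for $x\in\overline{C}$, the closed set $\upc x\cup\downc x$ contains $C$, and therefore $\overline{C}$. So $\overline{C}$ is a chain. Every upper bound $u$ of $C$ satisfies $\overline{C}\subseteq\downc u$; consequently a largest element of $\overline{C}$ is a supremum of $C$, and dually. Thus (i) holds as soon as every non-empty closed chain has a largest and a smallest element.

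(i)$\Rw$(ii)$\Rw$(iii)\hspace{1ex} See Proposition~\ref{ComplIP} and Theorem~\ref{CharIP}.

(iii)$\Rw$(iv)\hspace{1ex} An ultrafilter containing a closed chain $K$ is idempotent by Example~\ref{ExFilt}(\ref{ExChain}). Hence it converges, and its limit lies in $K$.

(iv)$\Rw$(i)\hspace{1ex} In a non-empty compact chain $K$, the closed sets $K\cap\upc x$ with $x\in K$ have a common point, which is the largest element of $K$. Dually, $K$ has a smallest element.

(iii)$\Rw$(v)\hspace{1ex} Let $M\subseteq X\times Y$ be a closed subsemilattice, with projections $\pi_1:M\to X$ and $\pi_2:M\to Y$, and let $y\in\overline{\pi_2(M)}$. By Example~\ref{ExFilt}(\ref{ExNbh}) and Lemma~\ref{IdemFilt}(2), there is an idempotent ultrafilter $\fru$ on $M$ such that $\pi_2(\fru)$ converges to $y$. The ultrafilter $\pi_1(\fru)$ is idempotent by Lemma~\ref{IdemFilt}(3), so it converges to some $x\in X$. Then $(x,y)\in\overline{M}=M$, and $y\in\pi_2(M)$.

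(v)$\Rw$(vi)\hspace{1ex} The graph of such a homomorphism, with codomain $Y$, is a closed subsemilattice of $X\times Y$.

(vi)$\Rw$(i)\hspace{1ex} Let $K$ be a non-empty closed chain, and suppose that it has no largest element. Adjoin a top element to obtain the chain $Y=K\cup\{\top\}$. Let $K$ be an open subspace of $Y$, and take the sets
\[
U_c=\{\top\}\cup(K\setminus\downc c)\qquad(c\in K)
\]
as basic neighbourhoods of $\top$. If $x<c$ in $K$, then $K\setminus\upc c$ and $U_c$ separate $x$ from $\top$, so $Y$ is Hausdorff. Translation by $a\in K$ is continuous on $K$ and constant on $U_a$, and translation by $\top$ is the identity. Hence $Y$ is semitopological. But $K$ is not closed in $Y$, contradicting (vi).

If $K$ has no smallest element, adjoin instead a bottom element $\bot$ with basic neighbourhoods $\{\bot\}\cup(K\setminus\upc c)$. The resulting space is again Hausdorff. Translation by $a\in K$ is now the identity near $\bot$, translation by $\bot$ is constant, and we reach the same contradiction.
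\end{proof}

\subsection{Closed graphs and closed orders}

\begin{theorem}\label{ClosedGraph}
Let $h:X\to Y$ be a homomorphism between complete Hausdorff semitopological semilattices. The following conditions are equivalent.
\begin{eqcond}
\item $h$ preserves infima and suprema of non-empty chains.
\item The graph of $h$ is closed in $X\times Y$.
\end{eqcond}
They hold if $h$ is continuous. If $Y$ is compact, they imply that $h$ is continuous.
\end{theorem}
\begin{proof}
The graph $G$ of $h$ is a subsemilattice of the Hausdorff semitopological semilattice $X\times Y$. Its non-empty chains are the sets $\{(c,h(c))\mid c\in C\}$, where $C$ is a non-empty chain in $X$. By Lemma~\ref{Directed}(2) and its dual, the closure of such a chain contains
\begin{align*}
(\sup C,\sup h(C)) &&\text{and}&& (\inf C,\inf h(C)),
\end{align*}
which are its supremum and infimum in $X\times Y$. If $G$ is closed, these points belong to $G$, and this is (i). Conversely, (i) says that these points belong to $G$. Then $G$ is complete, and hence closed by Theorem~\ref{AnswerA}.

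Finally, a continuous map into a Hausdorff space has a closed graph, and a map with a closed graph into a compact space is continuous.
\end{proof}

We can now answer question (B), in a stronger form.

\begin{corollary}\label{AnswerB}
Let $X$ be a complete Hausdorff semitopological semilattice. Then the graph of the meet operation is closed in $X\times X\times X$, and the order of $X$ is closed in $X\times X$.
\end{corollary}
\begin{proof}
The meet operation $X\times X\to X$ is a homomorphism between complete Hausdorff semitopological semilattices, and it clearly preserves infima. Let $\{(x_i,y_i)\mid i\in I\}$ be a non-empty chain with supremum $(x,y)$. Translations are continuous homomorphisms, so they preserve suprema of non-empty chains by Theorem~\ref{ClosedGraph}. Therefore
\[
xy=\sup_i x_iy=\sup_i\sup_j x_iy_j=\sup_i x_iy_i,
\]
where the last equality holds because $x_iy_j$ lies below $x_iy_i$ or below $x_jy_j$. By Theorem~\ref{ClosedGraph}, the graph of the meet operation is closed. The order of $X$ is the inverse image of this graph under the continuous map $(x,y)\mapsto(x,y,x)$.
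\end{proof}

Combined with Theorem~\ref{AnswerA}, this shows that the order of a complete subsemilattice of a Hausdorff semitopological semilattice $Y$ is even closed in $Y\times Y$. Thus the conclusions of the closedness theorems of \cite{BBR19} and \cite{BBG21} hold under the Hausdorff axiom alone.

\begin{corollary}\label{Least}
Let $\tau_0$ and $\tau$ be Hausdorff topologies on a semilattice $X$, each making it semitopological. If $\tau_0$ is compact and $\tau$ is complete, then $\tau_0\subseteq\tau$.
\end{corollary}
\begin{proof}
By Theorem~\ref{CharCompl}, $(X,\tau_0)$ is complete. Apply Theorem~\ref{ClosedGraph} to the identity map $(X,\tau)\to(X,\tau_0)$.
\end{proof}

\begin{remark}
For compact semilattices, the results of this subsection specialise to classical theorems of Lawson \cite{Law73,Law74} (see also \cite[Chapters VI and VII]{GHK03}). By Corollary~\ref{AnswerB}, the meet operation of a compact Hausdorff semitopological semilattice has a closed graph, so it is jointly continuous. By Corollary~\ref{Least}, a semilattice carries at most one such topology. The proofs above use no Baire category argument, and compactness enters only to guarantee completeness and to pass from a closed graph to continuity.
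\end{remark}

\end{document}
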